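\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
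\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\allowdisplaybreaks

\title[Localization length of randomly curved waveguides]
{The localization length of randomly curved quantum waveguides at high energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet Laplacian in a planar strip of constant width, bent by a sequence of bumps with independent random amplitudes. The disorder is fixed and need not be weak. Suppose that the Fourier transform of the bump decays like $\exp(-|p|^\theta)$, $0<\theta<1$. At all high energies $E$ outside a set of arbitrarily small density, we prove Anderson localization and exponential decay of the conductance, and we show that the localization length satisfies
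$cE^{\theta/4}\le\log\xi(E)\le CE^{\theta/4}$.
The lower bound holds for every configuration. The upper bound controls the smallest Lyapunov exponent of about $\sqrt E$ strongly coupled channels, driven by one scalar random variable per cell.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the distance that a wave of high energy can travel in a randomly curved waveguide. The waveguide is a strip of width $\pi$ along a planar curve which has one bump in each periodicity cell. The amplitudes of the bumps are independent and identically distributed, and the Hamiltonian is the negative Dirichlet Laplacian. This is the model of Borisov and Veseli\'c \cite{BV13}. We assume that the Fourier transform of the bump decays like $\exp(-|p|^\theta)$. We show that at most high energies the spectrum is pure point, and that eigenfunctions and conductance decay exponentially on a length scale $\xi(E)$ with
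\begin{equation}\label{eq:law}
cE^{\theta/4}\le\log\xi(E)\le CE^{\theta/4}.
\end{equation}
For the standard bump $\exp(-1/(1-s^2))$ the exponent is $1/8$.

The upper bound is the harder one. About $\sqrt E$ transverse modes propagate, and a single bump couples them strongly, because curvature changes the principal part of the operator. Their transfer matrices lie in a group of dimension about $2E$, while each cell supplies only one random number. The dependence on this number is neither linear nor monotone. In addition, infinitely many evanescent modes couple different cells.

Rigorous work on random waveguides has concentrated on the bottom of the spectrum. Kleespies and Stollmann \cite{KS} proved localization there for strips of random width, and Nomura \cite{No} studied strips of random curvature. Borisov and Veseli\'c obtained initial length scale estimates at weak disorder for randomly shifted \cite{BV11} and randomly curved \cite{BV13} waveguides. Their goal was Anderson localization, for which they lacked a Wegner estimate. Borisov, T\"aufer and Veseli\'c \cite{BTV} later proved such an estimate, and localization near the spectral minimum, for a class of abstract weak perturbations. Random Robin conditions are treated in \cite{ACNT}, again near the minimum. The problem of reaching higher energies in continuum strips is discussed in \cite{BS,Bo}. We know of no earlier rigorous result on the growth of the localization length with the energy in a curved waveguide.

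More is known about lattice strips, which have finitely many channels. Localization holds at all energies \cite{GM,KLS,MS}. For the Anderson model, Bourgain \cite{Bg} and Binder, Goldstein and Voda \cite{BGV} bounded the localization length by the exponential of a power of the width, and Schulz-Baldes \cite{SB} analysed the weak disorder limit. Bounds which are exponential in the number of channels are too weak for \eqref{eq:law}. Closest to our method is the work of Drogin \cite{Dr}, who obtained sharp gaps between Lyapunov exponents when every slice carries a full Gaussian matrix. Effective gaps under non-degenerate noise were proved earlier in \cite{BDQ}.

We follow the general scheme of \cite{Dr}. A lower bound on a Malliavin covariance, obtained by a net argument, shows that a long product of transfer matrices has a smooth law, and smoothness forces growth. For the latter implication we adapt the fluctuation argument of Schenker \cite{Sch}, in the scalar form of \cite{CS,CPSS}. The main new step is the bound on the covariance when there is only one parameter per cell. We show that an almost invariant Euclidean norm on the symplectic Lie algebra is well conditioned. We then construct such a norm by a variational principle related to the radial isotropic position of Tyler \cite{Ty} and Forster \cite{Fo}.

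The lower bound in \eqref{eq:law} has a classical counterpart. A billiard ball in a channel with parallel walls never reverses its direction. Horvat and Prosen studied this effect, and the scattering of waves by circular bends \cite{HP1,HP2}. We prove that a wave can turn around only by tunnelling through a gap of width $E^{1/4}$ in the longitudinal momentum. Tunnelling in momentum space was used by Duclos, Exner and Meller \cite{DEM} to bound resonance widths in thin strips.

\section{Main deterministic results}\label{s:det}

Fix $l>0$, $\kappa>0$ and a real function $g\in C_0^\infty(0,l)$ with $\pi\kappa\|g''\|_\infty<1$. Choose $l_0>0$ with $\supp g\subset[l_0,l-l_0]$. For $\omega\in[0,1]^\ZZ$ set
\[
G(s):=\kappa\sum_{j\in\ZZ}\omega_j\,g\big(s-(j-1)l\big),\qquad
\nu(s):=\frac{(-G'(s),1)}{(1+G'(s)^2)^{1/2}}.
\]
The waveguide is the image of $\RR\times(0,\pi)$ under $(s,u)\mapsto(s,G(s))+u\nu(s)$. This map has Jacobian
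\begin{equation}\label{eq:h}
h:=(1+G'^2)^{1/2}-\frac{uG''}{1+G'^2}\ge1-\pi\kappa\|g''\|_\infty>0,
\end{equation}
and it is injective because the curves $u=\mathrm{const}$ are graphs. Let $\cH_\omega$ be the negative Dirichlet Laplacian in the waveguide. By a \emph{solution} we mean a solution of $-\Delta\psi=E\psi$ with Dirichlet conditions. We write $\|\psi\|_j$ for its $L_2$-norm over the cell $(j-1)l<s<jl$, and call $\psi$ \emph{polynomially bounded} if $\|\psi\|_j$ is polynomially bounded in $j$.

With $\hat g(p):=\int\E^{-ips}g(s)\di s$, our assumption on the bump is that for some $\theta\in(0,1)$ and $c,C>0$
\begin{equation}\label{eq:g}
c\,\E^{-C|p|^\theta}\le\max_{|q-p|\le1}|\hat g(q)|\le C\,\E^{-c|p|^\theta},\qquad p\in\RR.
\end{equation}
The results of this section use only the upper bound, which says that $g$ is of Gevrey order $1/\theta$.

\begin{remark}
There are examples for every $\theta$. Let $f$ be the one-sided stable density with $\hat f(p)=\exp(-(ip)^\theta)$. Let $\chi$ be a cut-off of Gevrey order $1/\theta'$, $\theta<\theta'<1$, equal to one near zero. Away from zero, $f$ is analytic in the right half-plane and is $O(|s|^{-1-\theta})$. Hence $\widehat{\chi f}-\hat f=O(\exp(-c|p|^{\theta'}))$, and a translate of $\chi f$ satisfies \eqref{eq:g}. The standard bump, suitably translated and rescaled, satisfies \eqref{eq:g} with $\theta=1/2$, by the saddle point asymptotics of its Fourier transform \cite{Jo}.
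\end{remark}

Fix $\e\in(0,1/4)$. We consider energies in the intervals
\[
I_N:=\big[(N+\e)^2,(N+1-\e)^2\big],\qquad N\in\NN,
\]
where exactly $N$ channels are open. Put $\chi_n(u):=\sqrt{2/\pi}\sin nu$ and
\[
p_{\pm n}:=\pm\sqrt{E-n^2}\quad(1\le n\le N),\qquad q_n:=\sqrt{n^2-E}\quad(n>N).
\]
All these numbers have modulus at least $\sqrt{2\e N}$. For $|\sigma|\le l_0$ the waveguide is straight at $s=jl+\sigma$, and there a solution has the form
\begin{equation}\label{eq:modes}
\psi=\sum_{0<|n|\le N}|p_n|^{-1/2}x^{(n)}\E^{ip_n\sigma}\chi_{|n|}
+\sum_{n>N}q_n^{-1}\big(y^{(n)}\E^{-q_n\sigma}+z^{(n)}\E^{q_n\sigma}\big)\chi_n .
\end{equation}
We denote the coefficient vectors by $x_j=(x_j^+,x_j^-)\in\CC^N\oplus\CC^N$ and $y_j,z_j\in\ell^2$. Here $x_j^+$ and $x_j^-$ describe the waves moving to the right and to the left. Real solutions have $x^-=\overline{x^+}$, and we identify such $x$ with $x^+\in\CC^N\cong\RR^{2N}$. Let $\Sp$ be the group of real-linear maps of this space which preserve $\IM\la\cdot,\cdot\ra$. Its elements extend complex-linearly to all $x$, and they satisfy $\|\Phi^{-1}\|=\|\Phi\|$.

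To define the conductance of $L$ cells, replace $\omega_j$ by zero for $j\notin\{1,\dots,L\}$. We shall see that for each $x_0^+$ there is a unique bounded solution with $x_L^-=0$. The map $x_0^+\mapsto x_L^+$ is the transmission matrix. The squares of its singular values are the transmission eigenvalues $1\ge\tau_1(L)\ge\dots\ge\tau_N(L)$, and their sum is the Landauer conductance.

\begin{theorem}\label{th:det}
There are constants $c_*,C,N_0>0$, depending only on $g,\kappa,l,\e$, with the following property. Let $N\ge N_0$, $E\in I_N$, $\omega\in[0,1]^\ZZ$, and
\[
\eta:=\exp(-c_*N^{\theta/2}).
\]
Then $\tau_N(L)\ge\E^{-2\eta L}$ for all $L$, and every polynomially bounded solution satisfies
\[
\|\psi\|_i\ge N^{-C}\E^{-\eta|i-j|}\|\psi\|_j,\qquad i,j\in\ZZ.
\]
\end{theorem}

Thus a segment with $L\ll1/\eta$ cells transmits every incoming wave almost perfectly. Theorem \ref{th:det} follows at once from parts (i), (iv) and (v) of the next result, which contains all that we need about the differential equation.

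\begin{theorem}\label{th:transfer}
In the setting of Theorem \ref{th:det} there are matrices $T(t)\in\Sp$, $t\in[0,1]$, and $\Theta_j\in\Sp$, $j\in\ZZ$, depending on $E$, with the following properties.
\begin{enumerate}[(i)]
\item $\Theta_j$ is a continuous function of $(\omega_j,\omega_{j-1},\dots)$, the same function for all $j$. Moreover,
\[
\|T(t)\|\le\E^\eta,\qquad\|\Theta_j\|\le\E^\eta,\qquad\|\Theta_j-T(\omega_j)\|\le\E^{-c\sqrt N}.
\]
\item $T$ extends holomorphically to the disc $|t|\le N^{-2}$, with $\|T(t)^{\pm1}\|\le2$. If finitely many $\omega_i$ range over this disc, then $\Theta_j$ is holomorphic in them and the last bound in (i) persists. For real $\omega$, the matrix $\Theta_j$ extends holomorphically in $E$ to a neighbourhood of $I_N$ independent of $\omega$, with $\|\Theta_j^{\pm1}\|\le2$.
\item $T(0)=\diag(\E^{ilp_n})$, and for odd $n+m$
\[
|T'(0)_{nm}|=\frac{2\kappa|nm|}{\pi|p_np_m|^{1/2}}\,|\hat g(p_n-p_m)|.
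\]
\item If $\omega_j=0$ for $j\le0$, and $\Theta_L\cdots\Theta_1$ has singular values $\E^{\pm\lambda_n}$ with $0\le\lambda_1\le\dots\le\lambda_N$, then $\tau_n(L)=\cosh^{-2}\lambda_n$.
\item For every real polynomially bounded solution there are $v_j\in\RR^{2N}$ with $v_j=\Theta_jv_{j-1}$ and $N^{-C}|v_j|\le\|\psi\|_j\le N^C|v_j|$.
\end{enumerate}
\end{theorem}

\section{Anderson localization and the localization length}\label{s:prob}

Now let the $\omega_j$ be independent with common distribution $\mu$ on $[0,1]$. We assume that
\begin{equation}\label{eq:mu}
\mu\text{ dominates a positive multiple of Lebesgue measure on some interval }[0,t_0].
\end{equation}
The uniform distribution is an example. Almost surely the waveguide contains arbitrarily long, almost straight pieces, so Weyl's criterion gives $\sigma(\cH_\omega)\supset[1,\infty)$. Our main result is the following.

\begin{theorem}\label{th:main}
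Assume \eqref{eq:g} and \eqref{eq:mu}. There is a constant $C_*$, and for every large $N$ a non-random finite union $\cG_N\subset I_N$ of closed intervals with
\[
|\cG_N|\ge(1-4\e)\big((N+1)^2-N^2\big),
\]
such that the following holds with $\gamma:=\exp(-C_*N^{\theta/2})$.
\begin{enumerate}[(a)]
\item For all $E\in\cG_N$ and $L\in\NN$ we have $\EE\,\tau_1(L)\le7\E^{-\gamma L}$.
\item Almost surely, $\cH_\omega$ has dense pure point spectrum in $\cG_N$, and every eigenfunction with eigenvalue in $\cG_N$ satisfies
\[
\limsup_{|j|\to\infty}\frac{\log\|\psi\|_j}{|j|}\le-\gamma.
\]
\end{enumerate}
\end{theorem}

Together with Theorem \ref{th:det} and the Borel--Cantelli lemma, this gives \eqref{eq:law} for both of the usual definitions of the localization length.

\begin{corollary}
There are $c,C>0$ such that \eqref{eq:law} holds for all large $N$ in each of the following senses.
\begin{enumerate}[(a)]
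\item For every $E\in\cG_N$ it holds almost surely, with $1/\xi(E)$ the lower or the upper limit of $-(2L)^{-1}\log\sum_n\tau_n(L)$ as $L\to\infty$.
\item Almost surely it holds for all eigenfunctions $\psi$ with eigenvalue $E\in\cG_N$, with $1/\xi(E)$ the lower or the upper limit of $-|j|^{-1}\log\|\psi\|_j$ as $|j|\to\infty$.
\end{enumerate}
\end{corollary}

\section{Comparison with related models}

The following comments explain the result and its scope. They are not used in the proofs.

\begin{enumerate}[(i)]
\item For a Schr\"odinger operator on the line with single site potential $g$, reflection requires a momentum transfer $2\sqrt E$. The Born approximation then suggests $\log\xi\asymp E^{\theta/2}$. In the waveguide a wave can instead descend the ladder $p_1>\dots>p_N>-p_N>\dots>-p_1$, whose widest steps have size $E^{1/4}$. Theorem \ref{th:det} says that there is no much faster route. Theorem \ref{th:main} says that no wave avoids this one. For weakly rough walls, the role of these momentum differences was analysed perturbatively in \cite{IM}.
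\item In \cite{BV13} the coupling $\kappa$ shrinks with the length of the segment. Here $\kappa$ is limited only by the geometric condition behind \eqref{eq:h}. By Theorem \ref{th:transfer}(iii) the effective coupling is of order $\kappa\sqrt E$, so it tends to infinity.
\item Constant width is essential to the proof. After straightening, the transverse part of the operator does not depend on $s$, apart from a bounded potential. This fails for the randomly shifted waveguide of \cite{BV11}, about which we make no claim.
\item We do not treat the energies outside $\cG_N$, which include those near the thresholds $n^2$, or purely singular distributions. Unlike \cite{BV13}, we need Gevrey bumps separated by straight pieces, although these pieces may be arbitrarily short.
\end{enumerate}

\section{Probabilistic estimates: Preliminaries}\label{s:prelim}

In this section and the next we take Theorem \ref{th:transfer} for granted. The letters $c,C$ denote positive constants which may change from line to line and depend only on $g,\kappa,l,\e,\mu$. We always assume that $N$ is large. For any fixed constants we then have
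\[
N^C\le\eta^{-c},\qquad\E^{-c\sqrt N}\le\eta^C,\qquad\log(1/\eta)\le c\sqrt N.
\]

Let $\fg$ be the Lie algebra of $\Sp$, of dimension $D=N(2N+1)$. We give it the Hilbert--Schmidt scalar product and norm $|\cdot|$. In the coordinates $x^{(n)}$, its complexification is the orthogonal sum of the diagonal subalgebra and one-dimensional root spaces $\CC U_\alpha$, where $|U_\alpha|=1$. The entry $(n,m)$ belongs to the root $\alpha=e_n-e_m$, with the convention $e_{-n}=-e_n$. Conjugation with respect to $\fg$ exchanges the root spaces of $\alpha$ and $-\alpha$. The operator $\Ad T(0)$ multiplies $U_\alpha$ by $\zeta_\alpha:=\E^{il(p_n-p_m)}$, and diagonal matrices by $\zeta_0:=1$.

Let $k_\alpha$ be the coefficient of $U_\alpha$ in $K_1:=T'(0)T(0)^{-1}$. We call the roots $e_n-e_{n+1}$, $1\le n<N$, and $e_{N-1}+e_N$ the \emph{links}.

\subsection{Choice of the energies}

\begin{lemma}\label{l:energies}
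There are constants $C_0$ and $J\ge2$, and a set $\cG_N$ of the form and measure stated in Theorem \ref{th:main}, such that for $E\in\cG_N$:
\begin{enumerate}[(a)]
\item $|\zeta_\alpha-\zeta_{\alpha'}|\ge N^{-C_0}$ whenever $\alpha\ne\alpha'$ are roots or zero;
\item $|k_\alpha|\ge\eta^{C_0}$ for all links, and $|k_\alpha|\ge\eta^{1/20}$ for $\alpha=e_n-e_{n+1}$ with $n\le N-J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|I_N|=(1-2\e)(2N+1)$, we may discard a fraction $\e$ of $I_N$ for each condition.

(a) The phase of $\zeta_\alpha/\zeta_{\alpha'}$ is $f(E)=l\sum_na_np_n$, where the sum has between one and four terms with distinct $n>0$ and bounded integers $a_n\ne0$. The derivative $f^{(i)}$ is a fixed non-zero multiple of $\sum a_np_n^{1-2i}$. The numbers $p_n^{-2}$ lie in $[(N+1)^{-2},1]$ and are $(N+1)^{-4}$-separated. Inverting a Vandermonde matrix gives $\max_{1\le i\le4}|f^{(i)}|\ge N^{-C}$ on $I_N$. The first five derivatives are bounded by $C$.

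We can therefore cut $I_N$ into $N^C$ intervals, on each of which $f$ varies by less than one and one of its first four derivatives has modulus at least $N^{-C}$. On an interval where $|f^{(i)}|\ge\lambda$, van der Corput's sublevel estimate bounds the measure of $\{|f-\mathrm{const}|\le\delta\}$ by $C(\delta/\lambda)^{1/i}$. Hence $\dist(f,2\pi\ZZ)\le\delta$ on a set of measure at most $N^C\delta^{1/4}$. There are $O(N^4)$ functions $f$, so a sufficiently high power $\delta$ of $1/N$ gives (a).

(b) The entire function $\hat g$ is bounded on horizontal strips. We apply Cartan's minimum modulus theorem \cite[Ch.~I, Theorem~11]{Le} on discs of fixed radius, centred at the points provided by \eqref{eq:g}. It shows that for $0<\delta<1/2$ and $P\ge1$
\begin{equation}\label{eq:cartan}
|\hat g|\ge\exp\big(-CP^\theta\log(1/\delta)\big)
\end{equation}
on each unit interval in $[0,P]$, outside a set of measure $\delta$.

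Let $n=N-j$ with $1\le j<N$, and $f_j:=p_n-p_{n+1}$. On $I_N$ we have $p_n\asymp p_{n+1}\asymp\sqrt{Nj}$. Hence
\[
f_j=\frac{2n+1}{p_n+p_{n+1}}\le C\sqrt{N/j},\qquad
|f_j'|=\frac{f_j}{2p_np_{n+1}}\asymp n(Nj)^{-3/2}.
\]
As $nj\ge N/2$, the range of $f_j$ has length at least $cj^{-2}$. Use \eqref{eq:cartan} with $\delta=\delta_0j^{-4}$. After discarding a fraction $C\delta_0j^{-2}$ of $I_N$ we have
\begin{equation}\label{eq:links}
|\hat g(f_j)|\ge\exp\big(-C(\delta_0)(N/j)^{\theta/2}\log(2j)\big).
\end{equation}
The function $p_{N-1}+p_N$ is treated exactly like $f_1$. Fix $\delta_0$ so that the total discarded fraction is at most $\e$. Then fix $J$ so that the right side of \eqref{eq:links} is at least $\eta^{1/40}$ for $j\ge J$. Now (b) follows from Theorem \ref{th:transfer}(iii), where the prefactor is at least $c/N$.

We have imposed finitely many non-strict inequalities between real-analytic functions of $E$. After removing isolated points, they define a finite union of closed intervals.
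\end{proof}

From now on $E\in\cG_N$.

\subsection{Almost invariant norms}

Let $\cP$ be the set of positive definite operators on $\fg$ with determinant one, with the metric
\[
d(Q,Q'):=\|\log(Q^{-1/2}Q'Q^{-1/2})\|_{\rm HS}.
\]
We recall some standard facts \cite[Ch.~6]{Bh}. The geodesics through $Q$ are $r\mapsto Q^{1/2}\E^{rH}Q^{1/2}$ with $H$ symmetric and traceless. The maps $Q\mapsto A^\top QA$ with $\det A=1$ are isometries. Along unit speed geodesics the function $d(\cdot,I)^2$ has second derivative at least two. We put $A(t):=\Ad T(t)$, which has determinant one.

\begin{lemma}\label{l:rigid}
Let $Q\in\cP$ satisfy $d(Q,I)\le16D^2$ and
\begin{equation}\label{eq:almost}
\int d\big(A(t)^\top QA(t),Q\big)^2\di\mu(t)\le\eta^{1/3}.
\end{equation}
Then $\|Q\|\,\|Q^{-1}\|\le\eta^{-C}$.
\end{lemma}

\begin{proof}
For $Y$ in the complexification of $\fg$ put
\[
\tilde A(t):=Q^{1/2}A(t)Q^{-1/2},\qquad
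\rho(Y):=Q^{1/2}(\ad Y)Q^{-1/2},\qquad
\mathsf s(Y):=\|\rho(Y)+\rho(Y)^\top\|.
\]
The transpose is extended complex-linearly, so $\mathsf s$ is a seminorm. The aim is to bound $\rho$.

\emph{Step 1: the point $t=0$.} The function $H(t):=\tilde A(t)^\top\tilde A(t)-I$ is holomorphic and bounded by $\exp(N^C)$ for $|t|\le N^{-2}$. By \eqref{eq:almost}, \eqref{eq:mu} and Chebyshev's inequality, $\|H\|\le2\eta^{1/9}$ on $[0,N^{-2}/2]$ outside a set of length $C\eta^{1/9}$. On this interval a Taylor polynomial of degree $N^C$ approximates $H$ within $\eta$ in $C^1$.

By Markov's inequality for derivatives of polynomials, the norm of this polynomial is at least half of its maximum on an interval of length $N^{-C}$. That interval cannot lie in the exceptional set, so the maximum is at most $C\eta^{1/9}$. A second application of Markov's inequality gives
\[
\|H(0)\|+\|H'(0)\|\le N^C\eta^{1/9}.
\]
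Since $H'(0)=\tilde A(0)^\top\big(\rho(K_1)+\rho(K_1)^\top\big)\tilde A(0)$, we get $\mathsf s(K_1)\le N^C\eta^{1/9}$. Cauchy's estimate gives $|K_1|\le N^C$, and so
\[
\|\rho(K_1)\|_{\rm HS}^2=\tfrac12\|\rho(K_1)+\rho(K_1)^\top\|_{\rm HS}^2-\tr(\ad K_1)^2\le N^C.
\]

\emph{Step 2: separation of the roots.} Fix a root $\alpha$ and let $f(\zeta):=\big((1+\zeta/\zeta_\alpha)/2\big)^{n_0}$. By Lemma \ref{l:energies}(a) we can choose $n_0\le N^C$ so that
\[
|f(A(0))K_1-k_\alpha U_\alpha|\le\eta\,\E^{-16D^2}.
\]
The image of this error under $\rho$ has norm at most $2\eta$. For $j\le n_0$ the operator $\tilde A(0)^j$ is within $N^C\eta^{1/9}$ of an orthogonal operator, and $\rho(A(0)^jK_1)=\tilde A(0)^j\rho(K_1)\tilde A(0)^{-j}$. Hence $A(0)^jK_1$ obeys the bounds obtained for $K_1$ in Step 1, with a larger $C$. The moduli of the coefficients of $f$ add up to one. Therefore
\begin{equation}\label{eq:roots}
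|k_\alpha|\,\|\rho(U_{\pm\alpha})\|\le N^C,\qquad
|k_\alpha|\,\mathsf s(U_{\pm\alpha})\le N^C\eta^{1/9},
\end{equation}
where the bounds for $-\alpha$ follow by conjugation.

\emph{Step 3: all roots.} Let $\alpha=e_n-e_{n+1}$ with $n\le N-J$. By \eqref{eq:roots} and Lemma \ref{l:energies}(b), $\mathsf s(U_{\pm\alpha})\le N^{-3}$. The quarter turn which exchanges the channels $n$ and $n+1$, up to a sign, equals $\E^Y$ with $Y\in\fg$ a bounded combination of $U_{\pm\alpha}$. It satisfies
\[
\|\E^{\pm\rho(Y)}\|\le\E^{\mathsf s(Y)/2}\le\exp(CN^{-3}).
\]
Every permutation of $\{1,\dots,N-J+1\}$ is a product of at most $N^2$ adjacent transpositions. Hence $\|\rho(U_{\alpha'})\|$ changes by at most a factor two when such a permutation is applied to a root $\alpha'$.

A root involves at most two channels. It can therefore be permuted to a root which involves only the channels $N-J,\dots,N$. These channels define a copy of $\mathfrak{sp}(2J+2,\CC)$. It is generated by the $U_{\pm\alpha}$ with $\alpha$ one of its links, because $2e_N=(e_{N-1}+e_N)-(e_{N-1}-e_N)$ supplies the missing simple root. As $J$ is a constant, brackets of bounded length suffice. Thus \eqref{eq:roots} and Lemma \ref{l:energies}(b) give $\|\rho(U_{\alpha'})\|\le\eta^{-C}$ for all roots. The brackets $[U_{2e_n},U_{-2e_n}]$ form an orthogonal basis of the diagonal subalgebra. We conclude that
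\begin{equation}\label{eq:rho}
\|\rho(Y)\|\le\eta^{-C}|Y|\qquad\text{for all }Y\in\fg.
\end{equation}

\emph{Step 4: the condition number.} Write $|X|_Q:=|Q^{1/2}X|$ and let $\Omega$ be the symplectic form. For $v\in\RR^{2N}$ the map $Y_v:=\Omega(v,\cdot)v$ belongs to $\fg$, and
\[
(\ad Y_v)^2X=-2\Omega(v,Xv)Y_v .
\]
Let $X\in\fg$ have operator norm one. The bilinear form $\Omega(\cdot,X\cdot)$ is symmetric, so there is a unit vector $v_0$ with $|\Omega(v,Xv)|\ge1/2$ for $|v-v_0|\le1/5$. For these $v$, \eqref{eq:rho} gives $|Y_v|_Q\le\eta^{-C}|X|_Q$. The identity $2Y_v=Y_{v_0+v}+Y_{v_0-v}-2Y_{v_0}$ and homogeneity extend this bound to all $|v|\le1$. Every $Y\in\fg$ of operator norm one is a sum of $2N$ terms $\pm Y_v$ with $|v|\le1$. Hence $|Y|_Q\le\eta^{-C}|X|_Q$, which proves the lemma.
\end{proof}

Put $F_j:=T(\omega_j)\cdots T(\omega_1)$, $F_0:=I$, and $m:=\lceil\eta^{-1/2}\rceil$. We next show that the orbit of an element of $\fg$ cannot stay very close to a hyperplane.

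\begin{lemma}\label{l:escape}
There is a constant $C_1$ such that for all non-zero $X,Y\in\fg$, with $X_j:=(\Ad F_j)X$,
\[
\frac1m\sum_{j=0}^{m-1}\PP\big(|\la X_j,Y\ra|\ge\eta^{C_1}|X||Y|\big)\ge\frac1{4D}.
\]
\end{lemma}

\begin{proof}
Let $|X|=1$ and $\lambda:=1/(8D^2)$. Consider on $\cP$ the function
\[
\Psi(Q):=\frac1m\sum_{j=0}^{m-1}\EE\log\la X_j,QX_j\ra+\lambda\,d(Q,I)^2 .
\]
Since $\|A(t)^{\pm1}\|\le\E^{2\eta}$, we have $|\log\la X_j,QX_j\ra|\le d(Q,I)+1$ for $j\le m$. So $\Psi$ has a minimizer $Q_0$, and $\Psi(Q_0)\le\Psi(I)$ gives $d(Q_0,I)\le2/\lambda=16D^2$. Along a geodesic, $\log\la X_j,QX_j\ra$ is the logarithm of a positive combination of exponentials, hence convex. Consequently
\begin{equation}\label{eq:convex}
\Psi(Q)\ge\Psi(Q_0)+\lambda\,d(Q,Q_0)^2 .
\end{equation}

Insert $Q=A(t)^\top Q_0A(t)$ and integrate with respect to $\mu$. In the first term of $\Psi$ this shifts $j$ by one, which changes the term by at most $N^C/m$. The second term grows by at most $N^C\eta$, because $d(Q,I)\le d(Q_0,I)+4\eta\sqrt D$. By \eqref{eq:convex}, $Q_0$ satisfies \eqref{eq:almost}. Lemma \ref{l:rigid} gives $\|Q_0\|\|Q_0^{-1}\|\le\eta^{-C}$. In particular we obtain the improved bound $d(Q_0,I)\le C\sqrt D\log(1/\eta)\le D$.

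Let $\Pi$ be the orthogonal projection onto the line through $Q_0^{-1/2}Y$. Let $\vartheta_j$ be the angle between this line and $Q_0^{1/2}X_j$. The derivative of $\Psi$ along $Q_0^{1/2}\E^{r(\Pi-I/D)}Q_0^{1/2}$ vanishes at $r=0$. This geodesic has speed at most one, so
\[
\frac1m\sum_{j=0}^{m-1}\EE\cos^2\vartheta_j\ge\frac1D-2\lambda\,d(Q_0,I)\ge\frac3{4D}.
\]
Hence the events $\cos^2\vartheta_j\ge1/(2D)$ have average probability at least $1/(4D)$. On these events
\[
|\la X_j,Y\ra|\ge(2D)^{-1/2}|Q_0^{1/2}X_j|\,|Q_0^{-1/2}Y|\ge\eta^{C}|Y|.\qedhere
\]
\end{proof}

\subsection{Smoothness of long products}

Put
\[
M:=m\lceil\eta^{-1/9}\rceil,\qquad W:=[0,\eta^{1/18}],\qquad F:=F_M .
\]
Then $M\eta\to0$ as $N\to\infty$, so the partial products of $F$ have norms close to one. We call a measurable map $\tilde F\colon[0,1]^M\to\Sp$ a \emph{$\delta$-perturbation} of $F$ if $\tilde F-F$ is bounded by $\delta$, together with its first and second derivatives with respect to those variables which lie in $W$. The total variation distance is the supremum of the differences of probabilities of events.

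\begin{lemma}\label{l:smooth}
There is a constant $C_2$ such that the laws of $F$ and of any $\delta$-perturbation of $F$ have total variation distance at most $\eta^{-C_2}\delta+\E^{-N}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu} we can sample $\omega$ as follows. Each index is \emph{marked} independently with probability $c|W|$. The marked variables are uniform in $W$, and the others are drawn from the remaining part of $\mu$. For marked $j$ put
\[
V_j:=F^{-1}\partial_jF=(\Ad F_{j-1}^{-1})K(\omega_j),\qquad K(t):=T(t)^{-1}T'(t),
\]
and let $\Gamma:=\sum_{j\text{ marked}}\la V_j,\cdot\ra V_j$. By Cauchy's estimates, $V_j$ and its derivatives in the marked variables are bounded by $N^C$. Moreover $|K(t)|\ge\eta^{1/20}-N^C|W|\ge\eta$ on $W$.

We claim that for some $C_3$
\begin{equation}\label{eq:Gamma}
\PP(\Gamma\ge\eta^{C_3})\ge1-\E^{-N}.
\end{equation}
Fix $X\in\fg$ with $|X|=1$. Then $\la X^\top,V_j\ra=\la X_{j-1},K(\omega_j)^\top\ra$. Divide $\{1,\dots,M\}$ into $M/m$ consecutive blocks and condition on all that precedes a given block. Since $\omega_j$ and its mark are independent of $X_{j-1}$, we may apply Lemma \ref{l:escape} with $Y=K(t)^\top$ and average over $t\in W$. With conditional probability at least $c|W|/D$, the block contains a marked $j$ with $|\la X^\top,V_j\ra|\ge\eta^{C_1+2}$. The probability that no block does is at most $\exp(-c\eta^{-1/18}/D)$. The unit sphere of $\fg$ has an $\eta^{C_1+3}$-net with at most $\exp(N^C)$ points. A union bound proves \eqref{eq:Gamma}.

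Now fix the marks and the unmarked variables. Let $\chi:=\chi_0(\eta^{C_3}D^{-1}\tr\Gamma^{-1})$, where $0\le\chi_0\le1$ is smooth, equals one on $[0,1]$ and vanishes on $[2,\infty)$. We set $\chi=0$ where $\Gamma$ is singular. Then $\chi=1$ on the event in \eqref{eq:Gamma}, $\Gamma\ge\eta^{C_3}/(2D)$ on $\supp\chi$, and $|\partial_j\chi|\le\eta^{-C}$.

We may assume that $\delta$ is smaller than a large fixed power of $\eta$, since otherwise there is nothing to prove. Put $Y:=\log(F^{-1}\tilde F)\in\fg$ and $F^r:=F\E^{rY}$ for $0\le r\le1$. Define $V_j^r$ and $\Gamma^r$ from $F^r$ as above. Then $\Gamma^r\ge\eta^{C_3}/(4D)$ on $\supp\chi$. There the functions $Z_j:=\la V_j^r,(\Gamma^r)^{-1}Y\ra$ satisfy
\[
\sum_{j\text{ marked}}Z_jV_j^r=Y,\qquad|\chi Z_j|+|\partial_j(\chi Z_j)|\le\eta^{-C}\delta .
\]
For smooth $f\colon\Sp\to[0,1]$ it follows that $\partial_rf(F^r)=\sum_jZ_j\,\partial_j\big(f(F^r)\big)$. Integrate by parts in each marked variable, keeping the boundary terms. This gives
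\[
\big|\partial_r\,\EE\big(\chi f(F^r)\big)\big|\le M\big(1+2/|W|\big)\eta^{-C}\delta .
\]
It remains to integrate in $r$ and to remove $\chi$ by means of \eqref{eq:Gamma}.
\end{proof}

\section{Probabilistic estimates: Proof of Theorem \ref{th:main}}

For $\Phi\in\Sp$ and a Lagrangian subspace $\Lambda\subset\RR^{2N}$ let
\[
\mathsf m(\Phi,\Lambda):=\min\{|\Phi v|:v\in\Lambda,\ |v|=1\}.
\]
This is a lower bound for the $N$th largest singular value of $\Phi$. It satisfies $\mathsf m(\Phi'\Phi,\Lambda)\ge\mathsf m(\Phi',\Phi\Lambda)\,\mathsf m(\Phi,\Lambda)$.

\begin{lemma}\label{l:growth}
There is $\gamma_0\in[\eta^C,1)$ such that for all $E\in\cG_N$, all Lagrangian $\Lambda$, all $L\in\NN$, and all fixed values of $(\omega_j)_{j\le0}$,
\[
\PP\big(\mathsf m(\Theta_L\cdots\Theta_1,\Lambda)\le\E^{\gamma_0L}\big)\le3\E^{-\gamma_0L}.
\]
\end{lemma}

\begin{proof}
Put $\beta:=\eta^{C_2+1}$. For $b\in\Sp$ the map $Fb$ is an $N^C\|b-I\|$-perturbation of $F$. By Lemma \ref{l:smooth}, the laws of $F$ and $Fb$ have distance at most $1/2$ if $\|b-I\|\le2\beta$, and at most $\beta^3$ if $\|b-I\|\le\beta^4$.

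\emph{Step 1: fluctuations.} Let $\Phi_n$ be a product of $n$ independent copies of $F$. For a linear map $\Xi\colon\RR^N\to\RR^{2N}$ with Lagrangian range put
\[
\phi_n(\Xi):=\EE\,s_{\min}(\Phi_n\Xi)^{-1/4},\qquad
\tilde\phi_n(\Xi):=\EE\,s_{\min}(\Phi_n\Xi)^{-1/2},
\]
where $s_{\min}$ is the smallest singular value. Let $b\in\Sp$ act as $\E^\beta$ on the range of $\Xi$ and as $\E^{-\beta}$ on its orthogonal complement. Replacing $F$ by $Fb$ multiplies the random variable $Z:=\tilde\phi_n(F\Xi)^{1/2}$ by $\E^{-\beta/4}$. So the laws of $Z$ and $\E^{-\beta/4}Z$ have distance at most $1/2$.

The interval $[1-\beta/10,1+\beta/10]\cdot\EE Z$ is disjoint from its dilate by $\E^{\beta/4}$. It therefore contains $Z$ with probability at most $3/4$. This bounds the variance of $Z$ from below:
\[
(1+\beta^2/400)(\EE Z)^2\le\EE Z^2=\tilde\phi_{n+1}(\Xi).
\]
Since $\phi_{n+1}(\Xi)=\EE\,\phi_n(F\Xi)$ and $\phi_0^2=\tilde\phi_0$, induction gives
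\begin{equation}\label{eq:fluct}
\phi_n(\Xi)^2\le(1+\beta^2/400)^{-n}\,\tilde\phi_n(\Xi).
\end{equation}

\emph{Step 2: an a priori bound.} Write $\Lambda=U\RR^N$ with $U$ a unitary $N\times N$ matrix, and let $\Xi:=U|_{\RR^N}$. Every $\Phi\in\Sp$ acts as $w\mapsto\Phi_+w+\Phi_-\bar w$. Its symplectic singular value decomposition reads
\begin{equation}\label{eq:svd}
\Phi_+=U_1\diag(\cosh\lambda_i)U_2,\qquad\Phi_-=U_1\diag(\sinh\lambda_i)\overline{U_2},
\end{equation}
with $U_1,U_2$ unitary. Thus $R:=\Phi_+^{-1}\Phi_-\overline UU^{-1}$ is a strict contraction, and
\[
s_{\min}(\Phi\E^{i\vartheta}\Xi)^{-1}\le\|(I+\E^{-2i\vartheta}R)^{-1}\|.
\]
For a unit vector $w$, the function $f(z):=\la(I+zR)^{-1}w,w\ra$ is holomorphic on the closed unit disc, has positive real part, and satisfies $f(0)=1$. As $|f|^{1/2}\le\sqrt2\RE f^{1/2}$, the mean of $|f|^{1/2}$ over the circle is at most $\sqrt2$. Polarization and summation over the matrix entries give
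\[
\int_0^{2\pi}\tilde\phi_n(\E^{i\vartheta}\Xi)\di\vartheta\le CN^2 .
\]

Take $n:=\lceil\beta^{-3}\rceil$. By \eqref{eq:fluct} there is $\vartheta\in[0,\beta^4]$ with $\phi_n(\E^{i\vartheta}\Xi)\le CN\beta^{-2}\E^{-\beta^2n/1000}$. We apply Markov's inequality and then remove the factor $\E^{i\vartheta}$, at a cost $\beta^3$ in total variation. The result is
\begin{equation}\label{eq:scale}
\PP\big(\log\mathsf m(\Phi_n,\Lambda)\le\beta^2n/1000\big)\le2\beta^3 .
\end{equation}

\emph{Step 3: the true transfer matrices.} Fix the past $(\omega_j)_{j\le0}$. Let at most two of $\omega_1,\dots,\omega_M$ be complex, of modulus at most $N^{-2}$. By Theorem \ref{th:transfer}(i),(ii) we have $\|\Theta_M\cdots\Theta_1-F\|\le CM\E^{-c\sqrt N}$. By Cauchy's estimates, $\Theta_M\cdots\Theta_1$ is an $\E^{-c\sqrt N}$-perturbation of $F$, with a smaller $c$. By Lemma \ref{l:smooth}, its law is within $\E^{-c\sqrt N}$ of the law of $F$, whatever the past. Applying this to $n$ successive blocks, we see that \eqref{eq:scale} holds for $\Theta_{nM}\cdots\Theta_1$, with $3\beta^3$ on the right. The logarithm is bounded in modulus by $nM\eta\le n$. Hence, for every past and every $\Lambda$,
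\[
\EE\log\mathsf m(\Theta_{nM}\cdots\Theta_1,\Lambda)\ge\beta^2n/2000 .
\]

Let $k:=\lfloor L/(nM)\rfloor$. Supermultiplicativity and Azuma's inequality show that
\[
\log\mathsf m(\Theta_L\cdots\Theta_1,\Lambda)\ge\beta^2nk/4000-n
\]
outside an event of probability $\E^{-c\beta^4k}$. Put $\gamma_0:=\beta^5/(nM)$. If $\gamma_0L\ge1$, then $k\ge\beta^{-5}/2$ and $\gamma_0L\le2\beta^5k$, and the lemma follows. If $\gamma_0L<1$, it is trivial.
\end{proof}

By Theorem \ref{th:transfer}(iv) we have $\tau_1(L)\le4\,\mathsf m(\Theta_L\cdots\Theta_1,\Lambda)^{-2}$ when the past is straight. So Lemma \ref{l:growth} proves Theorem \ref{th:main}(a) for every $\gamma\le\gamma_0$.

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
We eliminate double resonances in the manner of \cite{BG}. The number $N$ is now fixed, and constants may depend on it. Let $\Phi_{j,k}$ be the matrix which maps $v_k$ to $v_j$ under the recursion $v_i=\Theta_iv_{i-1}$. Let $\lambda_{k,L}(E)$ be the lowest eigenvalue of
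\[
S_{k,L}(E):=\sum_{|j-k|\le L}\Phi_{j,k}^\top\Phi_{j,k}.
\]
It depends only on $(\omega_j)_{j\le k+L}$. With $\gamma_1:=\gamma_0^2/4$ we claim that for $E\in\cG_N$ and large $L$
\begin{equation}\label{eq:regular}
\PP\big(\lambda_{k,L}(E)\le\E^{\gamma_1L}\,\big|\,(\omega_j)_{j\le k-L}\big)\le\E^{-\gamma_1L}.
\end{equation}

Indeed, outside an event of probability $3\E^{-\gamma_0L}$, the matrix $\Phi_{k,k-L}$ has $N$ singular values above $\E^{\gamma_0L}$. The corresponding left singular vectors span a Lagrangian subspace $\Lambda$, determined by $(\omega_j)_{j\le k}$. Let $L':=\lfloor\gamma_0L/2\rfloor$. Outside a further event of probability $3\E^{-\gamma_0L'}$ we have $\mathsf m(\Phi_{k+L',k},\Lambda)\ge\E^{\gamma_0L'}$. A unit vector $v$ satisfies either $|\Phi_{k-L,k}v|\ge\E^{\gamma_0L/2}$ or $\dist(v,\Lambda)\le\E^{-\gamma_0L/2}$. In the second case $|\Phi_{k+L',k}v|\ge\frac12\E^{\gamma_0L'}-1$. This proves \eqref{eq:regular}.

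Partition $\cG_N$ into intervals of length between $\frac12\E^{-\gamma_1L/2}$ and $\E^{-\gamma_1L/2}$. Call such an interval \emph{resonant} if it contains an energy with $\lambda_{0,L}\le\frac14\E^{\gamma_1L}$. By \eqref{eq:regular} and Fubini's theorem, outside an event of probability $C\E^{-\gamma_1L/2}$ we have
\begin{equation}\label{eq:measure}
\big|\{E\in\cG_N:\lambda_{0,L}(E)\le\E^{\gamma_1L}\}\big|\le\E^{-\gamma_1L/2}.
\end{equation}

In that case there are only $O(L)$ resonant intervals. To see this, note that $S_{k,L}$ is holomorphic and bounded by $(2L+1)4^L$ in a fixed neighbourhood of $I_N$. On each of finitely many subintervals of $I_N$, a Taylor polynomial $\tilde S$ of degree $O(L)$ approximates $S_{0,L}$ within one. Choose $r\in[\frac13\E^{\gamma_1L},\frac12\E^{\gamma_1L}]$ so that the polynomial $\det(\tilde S-r)$ is not identically zero. The energies in $\cG_N$ at which $\tilde S$ has an eigenvalue below $r$ then form $O(L)$ intervals. They lie in the set in \eqref{eq:measure}, and they include all energies with $\lambda_{0,L}\le\frac14\E^{\gamma_1L}$. The count follows.

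Put $\ell:=\lfloor\gamma_1L/4\rfloor$ and let $k\in\{2L,2L+1\}$. For large $L$, Cauchy's estimate shows that $\lambda_{k,\ell}$ has Lipschitz constant at most $\E^{2\ell}$. It therefore varies by at most one on each interval of the partition. The resonant intervals and the event \eqref{eq:measure} are determined by $(\omega_j)_{j\le L}$, and $L\le k-\ell$. So we may apply \eqref{eq:regular} at scale $\ell$ to the midpoints of the resonant intervals. By the Borel--Cantelli lemma, almost surely for all large $L$,
\begin{equation}\label{eq:far}
\lambda_{k,\ell}\ge\E^{\gamma_1\ell}-1\quad\text{on all resonant intervals},\qquad k\in\{2L,2L+1\}.
\end{equation}

Let $\psi\ne0$ be a real polynomially bounded solution with $E\in\cG_N$, and let $v_j$ be as in Theorem \ref{th:transfer}(v). Testing $S_{0,L}$ on $v_0\ne0$ shows that $E$ lies in a resonant interval for all large $L$. Testing $S_{k,\ell}$ on $v_k$ and using \eqref{eq:far} gives $|v_k|^2\le L^{O(1)}\E^{-\gamma_1\ell}$. Hence
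\[
\limsup_{k\to+\infty}k^{-1}\log\|\psi\|_k\le-\gamma_1^2/16=-\gamma_0^4/256 .
\]
For $k\to-\infty$ we apply the same argument to the reflected waveguide. Its bump $g(l-s)$ has the same $|\hat g|$, so the constants and the set $\cG_N$ can be chosen to serve both directions.

Finally, $(1+|s|)^{-1}\E^{-\cH_\omega}$ is a Hilbert--Schmidt operator, since the Dirichlet heat kernel is dominated by the free one. By the expansion in generalized eigenfunctions \cite{BdMS}, spectrally almost every energy admits a non-zero polynomially bounded solution. In $\cG_N$ all such solutions are square integrable, so the spectrum there is pure point. It is dense because $\cG_N\subset\sigma(\cH_\omega)$. Since $\gamma_0$ is bounded below by a power of $\eta$ which does not depend on $N$, we can choose $C_*$ with $\gamma\le\gamma_0^4/256$.
\end{proof}

\section{Deterministic bounds: Preliminaries}\label{s:cell}

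In the coordinates $(s,u)$ the Euclidean metric is $h^2\mathrm ds^2+\mathrm du^2$. We multiply solutions by $h^{1/2}$ and keep the name $\psi$. This preserves the norms $\|\psi\|_j$ and the expansion \eqref{eq:modes}. The equation becomes
\begin{equation}\label{eq:L}
\cL\psi:=(a\psi')'+B\psi+V\psi=0,\qquad a:=h^{-2},\qquad B:=E+\partial_u^2,
\end{equation}
where the prime denotes $\partial_s$ and
\[
V:=h^{-1/2}\partial_s\big(h^{-1}\partial_sh^{-1/2}\big)+h^{-1/2}\partial_u\big(h\,\partial_uh^{-1/2}\big).
\]
The functions $b:=a-1$ and $V$ do not depend on $E$ and vanish on the straight pieces. The operator $B$ acts in $L_2(0,\pi)$ with Dirichlet conditions. It does not depend on $s$, and
\begin{equation}\label{eq:gap}
|B|\ge2\e N .
\end{equation}

We study the cell $0<s<l$ with amplitude $\omega_1=t$. Its \emph{incoming data} are $(x_0,y_0,z_1)$ and its \emph{outgoing data} are $(x_1,y_1,z_0)$. In this section norms and scalar products of functions refer to $L_2(0,\pi)$, and
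\[
e(s):=\|\psi'(s)\|^2+\big\||B|^{1/2}\psi(s)\big\|^2 .
\]

\begin{lemma}\label{l:cell}
Let $t\in[0,1]$, or let $t$ be complex with $|t|\le N^{-2}$. The incoming data determine a unique solution in the cell with $\int_0^le<\infty$, and
\begin{equation}\label{eq:apriori}
\int_0^le\le CN\big(|x_0|^2+|y_0|^2+|z_1|^2\big).
\end{equation}
Let $T(t)$ be the map $x_0\mapsto x_1$ for $y_0=z_1=0$. Then
\begin{equation}\label{eq:cell}
(x_1,y_1,z_0)=(T(t)x_0,0,0)+\cE(t)(x_0,y_0,z_1),\qquad\|\cE(t)\|\le\varrho:=\E^{-c\sqrt N}.
\end{equation}
The operators $T$ and $\cE$ are holomorphic in $(t,E)$ near the indicated set of parameters. For $|t|\le N^{-2}$ we have $\|T(t)^{\pm1}\|\le2$, and $T$ satisfies Theorem \ref{th:transfer}(iii).
\end{lemma}

\begin{proof}
On a straight piece, \eqref{eq:modes} gives
\[
e=2\sum|p_n||x^{(n)}|^2+2\sum\big(|y^{(n)}|^2\E^{-2q_n\sigma}+|z^{(n)}|^2\E^{2q_n\sigma}\big).
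\]
Integrating over the two straight ends of the cell, we get
\begin{equation}\label{eq:out}
\sum|p_n||x_1^{(n)}|^2\le C\int_0^le,\qquad|y_1|^2+|z_0|^2\le\E^{-c\sqrt N}\int_0^le .
\end{equation}

\emph{Real $t$.} Put $\mathsf E:=\la a\psi',\psi'\ra+\la B\psi,\psi\ra$ and $\mathsf M:=\RE\la a\psi',\psi\ra$. By \eqref{eq:L},
\[
\mathsf E'=-\la a'\psi',\psi'\ra-2\RE\la V\psi,\psi'\ra,\qquad
\mathsf E+\mathsf M'=2\la a\psi',\psi'\ra-\la V\psi,\psi\ra .
\]
Let $f(s):=\E^{k(l-s)}-1$, with a constant $k$ such that $2k\inf a\ge\|a'\|_\infty+1$. Multiply the second identity by $-f'=k(f+1)$ and integrate by parts:
\[
\int_0^lk(f+1)\big(2\la a\psi',\psi'\ra-\la V\psi,\psi\ra\big)
=f(0)\mathsf E(0)-\big[f'\mathsf M\big]_0^l+\int_0^l(f\mathsf E'+f''\mathsf M).
\]
The term containing $a'$ is absorbed on the left. By \eqref{eq:gap} we have $\|\psi\|^2\le Ce/N$. Hence
\begin{equation}\label{eq:mourre}
\int_0^l\|\psi'\|^2\le Ce(0)+CN^{-1/2}\Big(e(l)+\int_0^le\Big).
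\end{equation}
Next, with $\Sigma:=\sgn B$,
\[
\la|B|\psi,\psi\ra=\RE\la a\psi',\Sigma\psi'\ra-\RE\la V\psi,\Sigma\psi\ra-\big(\RE\la a\psi',\Sigma\psi\ra\big)'.
\]
Integrating this identity shows that \eqref{eq:mourre} holds with $\int_0^le$ on the left. By \eqref{eq:out},
\[
e(0)\le CN|x_0|^2+2|y_0|^2+2\E^{-c\sqrt N}\int_0^le,\qquad e(l)\le2|z_1|^2+C\int_0^le .
\]
For large $N$ this gives \eqref{eq:apriori}, and hence uniqueness.

For existence, write $\psi_n:=\la\psi,\chi_n\ra$. For $n>N$ the data prescribe $\psi_n'-q_n\psi_n$ at $s=0$ and $\psi_n'+q_n\psi_n$ at $s=l$. For $n\le N$ they prescribe $\psi_n'(0)$ and $\psi_n(0)$. In the weak formulation in $H^1$, regard the $N$ numbers $\psi_n'(l)$ as additional unknowns and the $N$ conditions on $\psi_n(0)$ as additional equations. By G\aa rding's inequality this problem is Fredholm of index zero. So it is uniquely solvable, and the solution depends holomorphically on $(t,E)$.

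The bound on the last two components of $\cE$ follows from \eqref{eq:out} and \eqref{eq:apriori}. For the first component let $x_0=0$, and apply the same estimates to the shorter cell $[l_0/2,l-l_0/2]$. Its incoming data have norm at most $\E^{-c\sqrt N}(|y_0|+|z_1|)$.

\emph{Complex $t$.} Consider $\varphi''+B\varphi=f_0+f_1'$ with zero incoming data and with $f_0,f_1$ supported in $[l_0,l-l_0]$. In an open channel the solution is the convolution of the right side with $\mathbf 1_{s>0}\sin(p_ns)/p_n$. In a closed channel the kernel is $-\E^{-q_n|s|}/(2q_n)$. So the energy norm $(\int_0^le)^{1/2}$ of $\varphi$ is at most $CN$ times the sum of the $L_2$-norms of $f_0$ and $f_1$.

We rewrite \eqref{eq:L} as $\psi''+B\psi=-(b\psi')'-V\psi$, where $b,V=O(|t|)$. It is solved by a Neumann series with ratio $O(N|t|)$, starting from the solution in the straight cell. The correction terms involve this starting solution only on $[l_0,l-l_0]$, where its evanescent part is exponentially small. With \eqref{eq:out} this gives \eqref{eq:apriori}, \eqref{eq:cell} and $\|T(t)-T(0)\|\le CN^{3/2}|t|$. Clearly $T(0)=\diag(\E^{ilp_n})$, so $\|T(t)^{\pm1}\|\le2$.

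\emph{The derivative at zero.} To first order in $t$ we have $b=2t\kappa ug''$ and $V=\frac12t\kappa ug''''$. Moreover
\[
\int\E^{-ips}\Big(\big(2g''(\E^{iqs})'\big)'+\tfrac12g''''\E^{iqs}\Big)\di s=\tfrac12(p^2-q^2)^2\,\hat g(p-q).
\]
The first order term of the series therefore gives
\[
|T'(0)_{nm}|=\frac{\kappa\,(n^2-m^2)^2}{4|p_np_m|^{1/2}}\,\big|\la u\chi_{|m|},\chi_{|n|}\ra\big|\,|\hat g(p_n-p_m)|.
\]
For odd $n+m$ the scalar product equals $-8|nm|/\big(\pi(n^2-m^2)^2\big)$.
\end{proof}

\section{Deterministic bounds: Proof of Theorem \ref{th:transfer}}

We first show that one bump hardly reflects.

\begin{lemma}\label{l:tunnel}
For $t\in[0,1]$ we have $\|T(t)\|\le1+\exp(-cN^{\theta/2})$.
\end{lemma}

\begin{proof}
Call a quantity \emph{negligible} if it is $O(\exp(-cN^{\theta/2}))$ for some $c>0$. Take the solution with $|x_0|=1$ and $y_0=z_1=0$, and extend it by \eqref{eq:modes} to straight leads on both sides of the cell. In the leads write $\psi=\psi^++\psi^-+\psi^0$ for its right-moving, left-moving and evanescent parts. Let $\chi(s)$ be a real cut-off of Gevrey order $1/\theta$, equal to one on $[0,l]$ and supported in $[-1,l+1]$. Then $\varphi:=\chi\psi$ has $H^1$-norm at most $N^C$, and
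\[
\cL\varphi=f=f^++f^-+f^0,\qquad f^\bullet:=2\chi'(\psi^\bullet)'+\chi''\psi^\bullet .
\]
By Lemma \ref{l:cell}, the $L_2$-norm of $f^0$ is $O(\varrho)$.

Gevrey classes are stable under differentiation, products and composition with analytic functions. Hence the Fourier transforms in $s$ of $b$, $V$, $\chi'$, $\chi''$, $\chi\chi'$ and $\chi\chi''$ are $O(\exp(-2c_0|p|^\theta))$ for some $c_0>0$, uniformly in $u$ and $t$. In particular
\begin{equation}\label{eq:fhat}
\|\hat f^\pm(p)\|\le N^C\exp\big(-2c_0(p_N\mp p)^\theta\big)\qquad\text{for }\pm p\le p_N .
\end{equation}

\emph{Step 1: small momenta are forbidden.} The Fourier transform of $\cL\varphi=f$ is
\[
(B-p^2)\hat\varphi(p)=\hat f(p)+\frac1{2\pi}\int\big(pq\,\hat b(p-q)-\hat V(p-q)\big)\hat\varphi(q)\di q .
\]
Let $p_*:=c_1\sqrt N$ with $c_1^2\le\e/2$. Then $p_*\le p_N/2$, and $\|(B-p^2)^{-1}\|\le1/(\e N)$ for $|p|\le p_*$, by \eqref{eq:gap}. The weight $w(p):=\exp\big(c_0(p_*-|p|)_+^\theta\big)$ satisfies $w(p)\le w(q)\exp(c_0|p-q|^\theta)$. So for $|p|\le p_*$
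\[
\e N\,w(p)\|\hat\varphi(p)\|\le w(p)\|\hat f(p)\|+C\int\E^{-c_0|p-q|^\theta}(1+p_*|q|)\,w(q)\|\hat\varphi(q)\|\di q .
\]
Let $X$ be the norm of $w\|\hat\varphi\|$ in $L_2(-p_*,p_*)$. Outside this interval $w=1$. Young's inequality and \eqref{eq:fhat} therefore give
\[
\e NX\le C'(1+p_*^2)X+N^C,
\]
with $C'$ independent of $c_1$. For small $c_1$ we obtain $X\le N^C$. Thus the $L_2$-norm of $\hat\varphi$ on $|p|\le p_*/2$ is negligible.

\emph{Step 2: the flux to the right is conserved.} Let $\varphi_\pm$ be the parts of $\varphi$ with $\pm p>0$. Scalar products now refer to the whole strip and are linear in the first argument. The operator $\cL$ is symmetric, and $\partial_s^2+B$ preserves the sign of the momentum. Hence
\[
\IM\la f,\varphi_+\ra=\IM\la\cL\varphi_-,\varphi_+\ra=\IM\big(\la V\varphi_-,\varphi_+\ra-\la b\varphi_-',\varphi_+'\ra\big).
\]
In Fourier variables the right side is an integral over $q<0<p$. The part with $p\le p_*/2$ is negligible by Step 1. The rest is negligible because there $p-q\ge p_*/2$, so that $\hat b$ and $\hat V$ are small.

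On the other hand, \eqref{eq:fhat} shows that $\la f^-,\varphi_+\ra$ and $\la f^+,\varphi_-\ra$ are negligible. So is $\la f^+,\chi\psi^-\ra$, which consists of Fourier transforms of the two pieces of $\chi\chi'$ and $\chi\chi''$ at the points $-2p_n$. Up to negligible terms, $\IM\la f,\varphi_+\ra$ therefore equals
\[
\IM\la f^+,\chi\psi^+\ra=\int(\chi^2)'\,\IM\la(\psi^+)',\psi^+\ra_{L_2(0,\pi)}\di s=|x_0^+|^2-|x_1^+|^2 .
\]
So this difference is negligible. Applied to real solutions, this is the assertion.
\end{proof}

It remains to join the cells. A solution in the waveguide corresponds to a sequence with
\begin{equation}\label{eq:chain}
(x_j,y_j,z_{j-1})=(T(\omega_j)x_{j-1},0,0)+\cE(\omega_j)(x_{j-1},y_{j-1},z_j).
\end{equation}
We bring this system to triangular form by a substitution
\begin{equation}\label{eq:subst}
x_j=v_j+P_jz_j,\qquad y_j=R_jv_j+S_jz_j+r_j,
\end{equation}
with operators $P_j,R_j,S_j$ and new unknowns $v_j,r_j$. Below, $O(\varrho)$ denotes a linear operator of norm at most $C\varrho$.

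Suppose that $P_{j-1},R_{j-1},S_{j-1}$ are given and have norm less than one. Insert \eqref{eq:subst}, with index $j-1$, into \eqref{eq:chain}. The last component can be solved for $z_{j-1}$:
\begin{equation}\label{eq:z}
z_{j-1}=O(\varrho)v_{j-1}+O(\varrho)z_j+O(\varrho)r_{j-1}.
\end{equation}
The other two components then take the form
\[
x_j=\Theta_jv_{j-1}+P_jz_j+O(\varrho)r_{j-1},\qquad
y_j=R_j\Theta_jv_{j-1}+S_jz_j+O(\varrho)r_{j-1}.
\]
These equations define $\Theta_j=T(\omega_j)+O(\varrho)$, which is invertible, and $P_j,R_j,S_j=O(\varrho)$. With this choice \eqref{eq:chain} is equivalent to \eqref{eq:z} together with
\begin{equation}\label{eq:triangular}
v_j=\Theta_jv_{j-1}+O(\varrho)r_{j-1},\qquad r_j=O(\varrho)r_{j-1}.
\end{equation}

The map $(P_{j-1},R_{j-1},S_{j-1})\mapsto(P_j,R_j,S_j)$ is holomorphic on the unit ball, with values of norm at most $C\varrho$. By Cauchy's estimate it is a strict contraction on the ball of radius $1/2$. We start the recursion from zero at time $-n$ and let $n\to\infty$. It converges uniformly, and this defines $P_j,R_j,S_j$ and $\Theta_j$ as continuous functions of $(\omega_j,\omega_{j-1},\dots)$.

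\emph{Parts (i)--(iii).} By Lemma \ref{l:tunnel}, the bounds in (i) hold for a sufficiently small $c_*$. The construction applies equally when some $\omega_i$ are complex with $|\omega_i|\le N^{-2}$. By compactness, the bounds $\|T(t)^{\pm1}\|\le3/2$ and $\|\cE(t)\|\le2\varrho$ hold for all $t\in[0,1]$ and all $E$ in a complex neighbourhood of $I_N$. So the construction applies there too. Uniform limits of holomorphic functions are holomorphic, which gives (ii). Part (iii) is contained in Lemma \ref{l:cell}.

\emph{Part (iv) and symplecticity.} A straight cell maps $P=R=S=0$ to itself. So if $\omega_j=0$ for $j\le0$, then $P_0=R_0=S_0=0$. The bounded solutions for $L$ cells with straight leads are those with $y_0=z_L=0$. For them $r_j=0$, $v_0=x_0$ and $v_L=x_L$. By \eqref{eq:triangular} and \eqref{eq:z} there is exactly one for each $x_0$, and $x_L=\Phi x_0$ with $\Phi:=\Theta_L\cdots\Theta_1$.

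By uniqueness, real data give real solutions. The Wronskian $\int_0^\pi a(\psi'\tilde\psi-\psi\tilde\psi')\di u$ of two real solutions does not depend on $s$. In the leads it is a fixed non-zero multiple of $\IM\la x^+,\tilde x^+\ra$. Hence $\Phi\in\Sp$ for every $L$. It follows that $T(t)\in\Sp$, and that $\Theta_j\in\Sp$ whenever the remote past is straight. By continuity $\Theta_j\in\Sp$ for every $\omega$.

In the notation \eqref{eq:svd} we have $x_L^+=\Phi_+x_0^++\Phi_-x_0^-$ and $x_L^-=\overline{\Phi_-}x_0^++\overline{\Phi_+}x_0^-$. The condition $x_L^-=0$ determines $x_0^-$, and then $x_L^+=U_1\diag(1/\cosh\lambda_n)U_2\,x_0^+$. This proves (iv).

\emph{Part (v).} Let $\psi$ be a real polynomially bounded solution. By \eqref{eq:modes}, the sequences $x_j,y_j,z_j$ are polynomially bounded, and hence so is $r_j$. Iterating the second equation in \eqref{eq:triangular} from the remote past gives $r_j=0$. Thus $v_j=\Theta_jv_{j-1}$. Iterating \eqref{eq:z} and using $\|\Theta_j\|\le2$, we get $|z_j|\le C\varrho|v_j|$. Then \eqref{eq:subst} gives $|y_j|\le C\varrho|v_j|$ and $|x_j|\asymp|v_j|$. The upper bound on $\|\psi\|_j$ now follows from \eqref{eq:apriori}. The lower bound follows by integrating the square of \eqref{eq:modes} over $-l_0<\sigma<0$. The proof of Theorem \ref{th:transfer} is complete.\qed

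\end{document}
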